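\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\arraystretch}{1.2}

\title{Homotopy normal subgroups of compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip 16pt

\begin{abstract}
The closed subgroups of a compact simple Lie group which are homotopy normal in the sense of McCarty are classified. Apart from the whole group, they are the finite subgroups whose inverse image in the universal cover is abelian.
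\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Following McCarty \cite{Mc}, a subgroup $H$ of a topological group $G$ is called \emph{homotopy normal} if the conjugation
$$(G\times H,H\times H)\to(G,H),\quad(g,h)\mapsto ghg^{-1}$$
can be deformed, through maps of pairs, to a map with image in $H$. This is the first condition in Tsutaya's hierarchy of $N_k(\ell)$-maps \cite{Ts}. James \cite{J1} considered a weaker condition, in which the deformation need not keep $H\times H$ inside $H$. Unless we say otherwise, we always mean McCarty's condition.

By a compact simple Lie group we mean a compact connected Lie group with simple Lie algebra. Its proper closed normal subgroups are finite and central. Araki, James and Thomas \cite{AJT} showed that a homotopy commutative compact connected Lie group is commutative, and the corresponding question for normality is the following.

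\begin{problem}
\label{problem}
Which closed subgroups of a compact simple Lie group are homotopy normal? In particular, can a proper subgroup of positive dimension be homotopy normal?
\end{problem}

This question and its variants have been studied since the 1960s. McCarty \cite{Mc} and James \cite{J1,J2} treated standard inclusions of classical groups, and Furukawa \cite{Fu} treated the natural chain of inclusions leading from $\SU(3)$ to $\E_8$. Kudou and Yagita \cite{KY}, Kono and Nishimura \cite{KN} and Nishimura \cite{Ni} obtained mod $p$ obstructions for exceptional groups with $p$-torsion. More recently, the $p$-local normality of $\SO(2n-1)\subset\SO(2n)$ in the sense of James was determined by Kishimoto and Tsutaya \cite{KT}, and that of $\SU(m)\subset\SU(n)$ and $\SO(2m+1)\subset\SO(2n+1)$ was investigated by Tsutaya \cite{Ts}. As far as we know, the existing results all concern particular embeddings or particular ambient groups. We solve Problem \ref{problem} in general.

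\begin{theorem}
\label{main}
A closed subgroup $H$ of a compact simple Lie group $G$ is homotopy normal if and only if either $H=G$ or the inverse image of $H$ in the universal cover of $G$ is a finite abelian group.
\end{theorem}

The obstruction is already visible in homotopy groups. The commutator $\gamma(g,h)=ghg^{-1}h^{-1}$ is a map $(G\wedge H,H\wedge H)\to(G,H)$. Composing it with $\beta\wedge\alpha$ for $\beta:(D^b,S^{b-1})\to(G,H)$ and $\alpha:S^a\to H$ defines the \emph{relative Samelson product}
$$\langle-,-\rangle:\pi_b(G,H)\times\pi_a(H)\to\pi_{a+b}(G,H)\quad(a\ge1,\;b\ge2),$$
which vanishes when $H$ is homotopy normal \cite{Mc,J2}.

\begin{theorem}
\label{relative}
Let $G$ be a compact simple Lie group and $H$ a closed connected subgroup with $1\ne H\ne G$. Then the relative Samelson product of $(G,H)$ is nontrivial.
\end{theorem}

\begin{corollary}
\label{isotropy}
For $G$ and $H$ as in Theorem \ref{relative}, the isotropy action $H\to\mathrm{Map}_*(G/H,G/H)$ is nontrivial on homotopy groups.
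\end{corollary}

\begin{remark}
(1) Theorem \ref{main} is false for the condition of James. A torus in a simply connected $G$ satisfies that condition because its inclusion is null-homotopic. We do not classify the subgroups satisfying it, and the earlier non-normality results proved for it do not follow from ours.

(2) Theorem \ref{relative} does not extend to all non-normal subgroups of compact connected groups. Let $H\subset S^1\times\SU(2)$ be the graph of a nontrivial homomorphism $\lambda:S^1\to\SU(2)$, and let $\lambda_t$ be a null-homotopy of $\lambda$. The commutator of $(w,g)$ and $(z,\lambda(z))$ is $(1,\gamma(g\lambda(w)^{-1},\lambda(z)))$. Replacing the last $\lambda$ by $\lambda_t$ shows that $H$ is homotopy normal, although it is not normal.
\end{remark}

Our method comes from the work of Hasui, Kishimoto and Ohsita \cite{HKO}, which builds on \cite{HK,KK}. There, a trivial Samelson product yields a map from a product of spheres to a classifying space, and this is ruled out by a quadratic term of the Steenrod operation $\P^1$ on the invariants of the Weyl group. For an arbitrary subgroup, such a product can be lost in $G$, since the Dynkin index may be divisible by the prime in question. We turn this loss into an advantage. A relative form of the $\P^1$ argument produces elements of $\pi_*(H)$ with a nontrivial Samelson product \emph{in $H$}, in degrees where the homotopy of a larger group vanishes. These elements die in $G$ for every embedding, and this contradicts homotopy normality.

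In \S 2 we reduce the problem to the kernel of $\pi_*(H)\to\pi_*(G)$ and construct the elements just mentioned. In \S 3 we show that one of them lies in the kernel except for a short list of embeddings. In \S 4 we deal with this list, with tori and with disconnected subgroups.

\section{Non-central elements in homotopy groups}

\subsection{Reduction}

The first two lemmas are standard (cf. \cite{Mc,J2}), and we include proofs to fix the form in which they are used.

\begin{lemma}
\label{smash}
A subgroup $H\subset G$ is homotopy normal if and only if $\gamma:(G\wedge H,H\wedge H)\to(G,H)$ can be deformed into $H$ through based maps of pairs. In this case the relative Samelson product vanishes.
\end{lemma}

\begin{proof}
Right multiplication by $h^{-1}$ converts deformations of the conjugation into deformations $\gamma_t$ of the commutator on $(G\times H,H\times H)$, and vice versa. Given $\gamma_t$, the maps
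$$(g,h)\mapsto\gamma_t(g,h)\gamma_t(g,1)^{-1}\gamma_t(1,1)\gamma_t(1,h)^{-1}$$
form another such deformation, and they are constant on $G\vee H$. The last assertion is immediate from the definition of the product.
\end{proof}

We call $x\in\pi_*(H)$ \emph{central} if the Samelson product $\langle x,y\rangle$ is zero for all $y\in\pi_*(H)$. For $\beta:(D^b,S^{b-1})\to(G,H)$, let $\bar\beta:S^b\to G/H$ be the induced map.

\begin{lemma}
\label{consequences}
Let $\iota:H\to G$ be the inclusion of a closed connected subgroup of a connected Lie group. The relative Samelson product of $(G,H)$ vanishes if and only if
\begin{enumerate}
\item for all $\alpha$ and $\beta$, the map $S^a\times S^b\to G/H$, $(s,t)\mapsto\alpha(s)\bar\beta(t)$ is homotopic to $(s,t)\mapsto\bar\beta(t)$ relative to $S^a\vee S^b$.
\end{enumerate}
If it vanishes, then moreover
\begin{enumerate}
\setcounter{enumi}{1}
\item every element of $\ker\iota_*$ is central in $\pi_*(H)$;
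\item $\langle y,\iota_*\alpha\rangle\in\iota_*\pi_{a+b}(H)$ for all $y\in\pi_b(G)$ and $\alpha\in\pi_a(H)$, where $b\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta^{-1}$ be the pointwise inverse of $\beta$. In $\pi_{a+b}(G/H)\cong\pi_{a+b}(G,H)$, the element $\langle\beta^{-1},\alpha\rangle$ is represented by $(t,s)\mapsto\beta(t)^{-1}\alpha(s)\beta(t)H$. Left multiplication by $\beta(t)$ turns based null-homotopies of this map into homotopies as in (1), and conversely. This proves the equivalence.

By definition $\partial\langle\beta,\alpha\rangle=\pm\langle\partial\beta,\alpha\rangle$, and the image of $\langle y,\iota_*\alpha\rangle$ in $\pi_*(G,H)$ is the relative product of the image of $y$ with $\alpha$. So (2) and (3) follow from the homotopy exact sequence of $(G,H)$.
\end{proof}

In view of (2), the main step towards Theorem \ref{relative} is the following.

\begin{theorem}
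\label{kernel}
Let $f:K\to G$ be a nontrivial, non-surjective homomorphism between simply connected compact simple Lie groups. If every element of $\ker f_*$ is central in $\pi_*(K)$, then up to automorphisms of $K$ and $G$, $f$ is one of the following standard homomorphisms.
\begin{center}
\begin{tabular}{l|l}
\hline
\textup{(A)}&$\SU(2m)\to\SU(2m+1)\;(m\ge2),\quad\Spin(2m+1)\to\Spin(2m+2)\;(m\ge3)$\\\hline
\textup{(B)}&$\Sp(m)\to\SU(2m),\quad\Sp(m)\to\SU(2m+1)\;(m\ge2),$\\
&$\Spin(2m+1)\to\SU(2m+1)\;(m\ge2),\quad\G_2\to\SU(7)$\\\hline
\textup{(C)}&$\G_2\to\Spin(7),\quad\G_2\to\Spin(8),\quad\F_4\to\E_6$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\subsection{Homotopy groups}

We collect the known results that we need. The classical groups are $\SU(n)$ and $\Sp(n)$ for $n\ge2$ and $\Spin(n)$ for $n\ge7$; we also write $\Sp(1)=\Spin(3)=\SU(2)$ and $\Spin(5)=\Sp(2)$. If a simply connected compact simple Lie group $K$ is rationally equivalent to $\prod_kS^{2n_k-1}$, the sequence $(n_k)$ is its \emph{type}. Let $r(K)$ be the largest even member of the type:
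\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
\hline
$K$&$\SU(2m),\SU(2m+1),\Sp(m),$&$\G_2$&$\F_4$&$\E_6$&$\E_7$&$\E_8$\\
&$\Spin(2m+1),\Spin(2m+2)$&&&&&\\\hline
$r(K)$&$2m$&$6$&$12$&$12$&$18$&$30$\\\hline
\end{tabular}
\end{center}
For $p>r(K)$, the group $K$ is $p$-regular, that is, $K_{(p)}\simeq\prod_kS^{2n_k-1}_{(p)}$. We write $\epsilon_{2i-1}$ for the inclusion of a factor $S^{2i-1}$. For $K=\SU(n)$ or $\Sp(n)$ and $i$ in the type, the same symbol denotes a generator of $\pi_{2i-1}(K)\cong\Z$.

Let $p$ be odd and let $n\ge3$ be odd. By Toda \cite[Chapter XIII]{To},
\begin{equation}
\label{spheres}
\pi_{n+k}(S^n)_{(p)}\cong\begin{cases}\Z/p&(k=2p-3)\\0&(0<k<4p-6,\;k\ne2p-3).\end{cases}
\end{equation}
The generators $\alpha_1$ correspond under suspension, and $\alpha_1\circ\alpha_1\ne0$ in $\pi_{4p-3}(S^3)$. From the tables in \cite{Mi} we use that, for a simply connected compact simple Lie group $G$,
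\begin{equation}
\label{low}
\begin{aligned}
\pi_4(G)&=0&&\text{unless $G=\Sp(n)$ with $n\ge1$,}\\
\pi_5(G)_{(3)}&=0&&\text{unless $G=\SU(n)$,}\\
\pi_7(G)&=0&&\text{if $G$ is exceptional.}
\end{aligned}
\end{equation}

\begin{theorem}[Bott \cite{B}]
\label{Bott}
If $2\le i,j\le n<i+j$, the order of $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle$ in $\SU(n)$ is divisible by $\frac{(i+j-1)!}{(i-1)!(j-1)!}$. If $i,j$ and $n=2m$ are even, its order in $\Sp(m)$ is divisible by the odd part of this number.
\end{theorem}

Bott computes the order in $\mathrm{U}(i+j-1)$. The form above follows by naturality, since $\Sp(m)\to\SU(2m)$ multiplies the generators by $\pm1$ or $\pm2$.

\begin{theorem}[Hamanaka and Kono \cite{HK}; Hasui, Kishimoto and Ohsita \cite{HKO}]
\label{HKO}
Let $K$ be a $p$-regular exceptional Lie group. If $i,j,k$ belong to its type and $i+j=k+p-1$, then $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle\ne0$.
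\end{theorem}

\begin{lemma}
\label{classical}
Let $K$ be classical with $r(K)=2m$, and let $p$ be an odd prime.
\begin{enumerate}
\item There is a loop map $\Sp(m)_{(p)}\to K_{(p)}$ which is injective on homotopy groups.
\item Let $2\le l\le r(K)$. If $K=\Spin(2m+2)$, the projection $K\to S^{2m+1}$ is injective on $\pi_{2l-2}(-)_{(p)}$. In all other cases $\pi_{2l-2}(K)_{(p)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\Sp(m)\to\SU(2m)$, $\Spin(2m+1)\to\SU(2m+1)$ and $\Spin(2m+1)\to\Spin(2m+2)$ are injective on $p$-local homotopy groups by Harris \cite{Ha}. By Friedlander \cite{Fr}, $\Sp(m)_{(p)}$ and $\Spin(2m+1)_{(p)}$ are equivalent loop spaces. This gives (1). Since $\pi_{2l-2}(\SU(n))=0$ for $l\le n$, the same injections and the fibration $\Spin(2m+1)\to\Spin(2m+2)\to S^{2m+1}$ give (2).
\end{proof}

\subsection{Construction of non-central elements}

The next lemma is a relative form of \cite[Lemma 2.1]{HKO}. Cohomology is taken with $\Z/p$ coefficients for an odd prime $p$.

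\begin{lemma}
\label{criterion}
Let $(Y,X)$ be a CW pair of simply connected spaces with $\pi_{n+2p-3}(Y)=0$, where $n\ge3$, and take based maps $a:S^{2p-2}\to X$ and $b:(D^n,S^{n-1})\to(Y,X)$. Suppose that $y\in H^n(Y,X)$ satisfies $b^*y\ne0$ and
$$\P^1y=zy+\sum_kz_ky_k,$$
where $z,z_k\in H^*(Y)$, $a^*z\ne0$, and $y_k\in H^*(Y,X)$ with $n<|y_k|<n+2p-2$. Then the Whitehead product $[a,b|_{S^{n-1}}]$ is nonzero in $\pi_*(X)_{(p)}$.
\end{lemma}

\begin{proof}
Suppose not. The hypotheses are unchanged if $a$ is multiplied by an integer prime to $p$, so we may assume that the product is zero in $\pi_*(X)$. Then $a\vee b|_{S^{n-1}}$ extends to a map $S^{2p-2}\times S^{n-1}\to X$. Together with $b$, this defines a map into $Y$ on all of $S^{2p-2}\times D^n$ except one cell of dimension $n+2p-2$. As $\pi_{n+2p-3}(Y)=0$, we obtain an extension
$$\mu:(S^{2p-2}\times D^n,S^{2p-2}\times S^{n-1})\to(Y,X).$$
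The cohomology of the source lies in degrees $n$ and $n+2p-2$, and $\P^1$ acts trivially on it. Hence $\mu^*y_k=0$, and $0=\P^1\mu^*y=a^*z\times b^*y\ne0$, which is absurd.
\end{proof}

\begin{proposition}
\label{Sp}
Let $m\ge1$ and let $p$ be a prime dividing $2m+1$. Then the Samelson product
$$\pi_{2p-3}(\Sp(m))\otimes\pi_{4m+2}(\Sp(m))\to\pi_{4m+2p-1}(\Sp(m))_{(p)}$$
is nontrivial.
\end{proposition}

\begin{proof}
Put $q=\frac{p-1}{2}$, so that $q\le m$. Take $N>m+q$ and $(Y,X)=(B\Sp(N),B\Sp(m))$. Then $H^*(Y)=\Z/p[e_1,\ldots,e_N]$, where $e_i$ is the $i$-th elementary symmetric function of $t_1^2,\ldots,t_N^2$, and $H^*(Y,X)$ is the ideal $(e_{m+1},\ldots,e_N)$. With $s_k=\sum_it_i^{2k}$, the formula of \cite[\S2.3]{HKO} reads
$$\P^1e_{m+1}=2\sum_{i=0}^{q-1}(-1)^is_{q-i}e_{m+1+i}+2(-1)^q(m+1+q)e_{m+1+q}.$$
The last term vanishes, because $2(m+1+q)=2m+1+p$. So $\P^1e_{m+1}$ has the form required in Lemma \ref{criterion}, with $n=4m+4$ and $z=2s_q$.

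The pair $(Y,X)$ is $(4m+3)$-connected, so the relative Hurewicz theorem gives $b:(D^n,S^{n-1})\to(Y,X)$ with $b^*e_{m+1}\ne0$. Let $a$ generate $\pi_{4q}(X)\cong\Z$. By Bott's integrality theorem, $a^*e_q$ is $\pm(p-2)!$ or $\pm2(p-2)!$ times a generator. Since $s_q\equiv\pm qe_q$ modulo decomposables, $a^*z\ne0$. Finally, $\pi_{n+2p-3}(Y)=\pi_{4(m+q)+2}(\Sp(N))=0$. Lemma \ref{criterion} now applies, and the Whitehead product it detects is adjoint, up to sign, to a Samelson product in the stated degrees.
\end{proof}

The use of $\alpha_1\circ\alpha_1$ in the next lemma is taken from Kaji and Kishimoto \cite{KK}.

\begin{lemma}
\label{square}
Let $K$ be a simply connected compact simple Lie group which is $p$-regular for an odd prime $p$. If $i+j=p+1$ and $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle\ne0$ in $\pi_*(K)_{(p)}$, then $\epsilon_{2i-1}\circ\alpha_1\in\pi_{2i+2p-4}(K)_{(p)}$ is not central.
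\end{lemma}

\begin{proof}
By \eqref{spheres}, $\pi_{2p}(K)_{(p)}\cong\Z/p$ is generated by $\epsilon_3\circ\alpha_1$. Thus $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle=c\,\epsilon_3\circ\alpha_1$ for a unit $c$, and
$$\langle\epsilon_{2i-1}\circ\alpha_1,\epsilon_{2j-1}\rangle=\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle\circ(\alpha_1\wedge1)=\pm c\,\epsilon_3\circ\alpha_1\circ\alpha_1.$$
This is nonzero because $S^3_{(p)}$ is a retract of $K_{(p)}$.
\end{proof}

\begin{proposition}
\label{table}
Put $r=r(K)$. In each row of the following table, $\pi_d(K)_{(p)}$ contains a non-central element. In row \textup{(6)}, $\epsilon_3\circ\alpha_1$ is such an element.
\begin{center}
\begin{tabular}{l|l|l|l}
&$K$&$p$&$d$\\\hline
\textup{(1)}&classical&any prime dividing $r+1$&$2r+2$\\
\textup{(2)}&classical&any prime with $r<p<2r$&$4p-2r-2$\\
\textup{(3)}&classical, $r\ge4$&some odd prime&$7$\\
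\textup{(4)}&$\SU(m)$, $m\ge3$&$3$&$5$\\
\textup{(5)}&$\SU(2)$&$2$&$4$\\
\textup{(6)}&exceptional&$r+1$&$2r+2$\\\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
In (1)--(3) we may assume $K=\Sp(r/2)$ by Lemma \ref{classical} (1).

(1) This is Proposition \ref{Sp}.

(2) The integer $i=p+1-r$ is even and $2\le i\le r$. Since $p$ divides $\frac{p!}{(i-1)!(r-1)!}$, Theorem \ref{Bott} shows that $\langle\epsilon_{2i-1},\epsilon_{2r-1}\rangle$ is nonzero at $p$. Apply Lemma \ref{square}.

(3) By Theorem \ref{Bott}, the order of $\langle\epsilon_7,\epsilon_{2r-1}\rangle$ is divisible by the odd part of $r(r+1)(r+2)(r+3)/6$. This odd part is at least $(r+1)(r+3)/3>1$.

(4) By Theorem \ref{Bott}, the order of $\langle\epsilon_5,\epsilon_{2m-3}\rangle$ is divisible by $(m-1)m(m+1)/2$, hence by $3$.

(5) The product $\omega=\langle\epsilon_3,\epsilon_3\rangle$ generates $\pi_6(S^3)\cong\Z/12$ (see \cite{B,Mi}). So $\langle\eta_3,\epsilon_3\rangle=\omega\circ\eta_6=\nu'\circ\eta_6$, which generates $\pi_7(S^3)\cong\Z/2$ by \cite{To}.

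(6) The number $r+1$ is prime for every exceptional group. Apply Theorem \ref{HKO} with $(i,j,k)=(2,r,2)$, and then Lemma \ref{square}.
\end{proof}

\section{Proof of Theorem \ref{kernel}}

Let $f:K\to G$ satisfy the hypotheses of Theorem \ref{kernel}, and put $r=r(K)$. The kernel of $f_*$ remains central after localization at any prime. Therefore \emph{no non-central element of Proposition \ref{table} is annihilated by $f_*$}. Row numbers below refer to that proposition.

Suppose that $G$ is classical. If $r(G)>r$, then $r(G)\ge r+2$, so Lemma \ref{classical} (2) applies to $\pi_{2r+2}(G)$. If $r(G)\le r$, then the defining representation of $G$ restricts to a nontrivial representation of $K$ which is
\begin{equation}
\label{small}
\begin{cases}
\text{complex of dimension}\le r+1&(G=\SU(n))\\
\text{symplectic of complex dimension}\le r&(G=\Sp(n))\\
\text{real of dimension}\le r+2&(G=\Spin(n)).
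\end{cases}
\end{equation}

\subsection{The case of $\SU(m)$}

Let $K=\SU(2)$. By row (5) and \eqref{low}, $G=\Sp(n)$, and $n\ge2$ since $f$ is not surjective. But then $\pi_6(G)_{(3)}=0$ by Lemma \ref{classical} (2), contrary to row (1). So this case does not occur.

Let $K=\SU(m)$ with $m\ge3$. By row (4) and \eqref{low}, $G=\SU(n)$, and $n>m$. By row (1), $\pi_{2r+2}(G)\ne0$, so that $n\le r+1$. Hence $m$ is even and $n=m+1$. A nontrivial $(m+1)$-dimensional representation of $\SU(m)$ with $m\ge4$ is the sum of a trivial line and the defining representation or its dual. So $f$ belongs to (A).

\subsection{The cases of $\Sp(m)$ and $\Spin(k)$}

Here $r\ge4$, and $G$ is classical by row (3) and \eqref{low}. We claim that $r(G)\le r$.

Assume that $r(G)>r$. Take a prime $p$ dividing $r+1$ and a non-central $x\in\pi_{2r+2}(K)_{(p)}$ as in row (1). Since $f_*x\ne0$, Lemma \ref{classical} (2) shows that $G=\Spin(2n)$ with $2n\ge r+4$, and that $x$ has nonzero image under
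$$K\xrightarrow{f}\Spin(2n)\to S^{2n-1}.$$
There are three possibilities.

\noindent(i) $n>r$. Then $2n-1\ge2r+1$, so $\pi_{2r+2}(S^{2n-1})_{(p)}=0$, a contradiction.

\noindent(ii) $n<r$. The nontrivial irreducible real representations of $K$ of dimension less than $2r$ are the vector representations of the spin groups, including $\Spin(5)=\Sp(2)$, and the $8$-dimensional spin representations of $\Spin(7)$ and $\Spin(8)$. Each has dimension $r+1$ or $r+2$. As $r+4\le2n<2r$, exactly one of them occurs in $\mathbb{R}^{2n}$, and $K$ fixes a unit vector. So the map $K\to S^{2n-1}$ is null-homotopic, a contradiction.

\noindent(iii) $n=r$. We change the prime, choosing $p$ with $r<p<3r/2$. Such a prime exists by Nagura's theorem \cite{Na} that there is a prime between $r$ and $6r/5$ for $r\ge25$, and by inspection for even $r$ with $4\le r\le24$. Put $l=2p-r$. By row (2), $\pi_{2l-2}(K)_{(p)}$ contains a non-central element. We have $l\le2r-2=r(G)$, so $\pi_{2l-2}(G)_{(p)}$ embeds in $\pi_{2l-2}(S^{2r-1})_{(p)}$ by Lemma \ref{classical} (2). The latter group lies in the stem $4p-4r-1$, which is positive and less than $2p-3$. It therefore vanishes by \eqref{spheres}, a contradiction.

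This proves the claim, so $f$ is given by a representation as in \eqref{small}. For $K=\Sp(m)$, the nontrivial irreducible complex representations of dimension at most $r+2$ are the defining one, which is symplectic of dimension $2m$, and the $5$-dimensional one for $m=2$. Since $f$ is not surjective and $4m>r+2$, we get $G=\SU(n)$, and $f$ belongs to (B).

For $K=\Spin(k)$ with $k\ge7$, the nontrivial irreducible complex representations of dimension at most $r+2$ are the vector representation and the $8$-dimensional spin representations for $k=7,8$. Since $f$ is not surjective, $k=r+1$ and $G$ is $\SU(k)$ or $\Spin(k+1)$. The spin representation $\Spin(7)\to\Spin(8)$ is carried to the standard inclusion by triality. So $f$ belongs to (B) or (A).

\subsection{The case of exceptional groups}

Put $p=r+1$ and $x=\epsilon_3\circ\alpha_1\in\pi_{2p}(K)_{(p)}$. By row (6), $f_*x\ne0$.

Suppose that $G$ is classical. If $r(G)>r$, then $\pi_{2p}(G)_{(p)}=0$ by Lemma \ref{classical} (2), since $\pi_{2p}(S^{2n-1})_{(p)}=0$ for $n>2$. So $r(G)\le r$. The smallest nontrivial representations of $\G_2,\F_4,\E_6,\E_7,\E_8$ have dimensions $7,26,27,56,248$, and the second smallest one of $\G_2$ has dimension $14$. By \eqref{small}, $K=\G_2$ and $f$ is the standard map to $\SU(7)$, $\Spin(7)$ or $\Spin(8)$.

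Suppose that $G$ is exceptional, so that $\dim G>\dim K$. If $(K,G)=(\F_4,\E_6)$, then $f$ is standard by Dynkin's classification \cite{D}. Otherwise $G$ contains the group $L$ in the following table, through the chain $\F_4\subset\E_6\subset\E_7\subset\E_8$, and this chain induces isomorphisms on $\pi_3$.
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
$K$&$\G_2$&$\F_4,\E_6$&$\E_7$\\\hline
$p$&$7$&$13$&$19$\\
$L$&$\F_4$&$\E_7$&$\E_8$\\\hline
\end{tabular}
\end{center}
By Mimura and Toda \cite{MT}, $L_{(p)}$ has as a direct factor the $S^3$-bundle over $S^{2p+1}$ with characteristic element $\alpha_1$. Hence $y\circ\alpha_1=0$ for every $y\in\pi_3(L)_{(p)}$, and so for every $y\in\pi_3(G)_{(p)}$. Taking $y=f_*\epsilon_3$ gives $f_*x=0$, a contradiction. This finishes the proof of Theorem \ref{kernel}.

\section{Proofs of Theorems \ref{main} and \ref{relative}}

We first prove Theorem \ref{relative}. Assume that the relative Samelson product of $(G,H)$ vanishes, where $H$ is closed and connected and $1\ne H\ne G$.

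Let $\widetilde{G}$ be the universal cover of $G$, let $\widetilde{H}$ be the identity component of the inverse image of $H$, and let $H'$ be the commutator subgroup of $\widetilde{H}$. The map $\widetilde{G}/\widetilde{H}\to G/H$ is a covering, and $\widetilde{G}/H'\to\widetilde{G}/\widetilde{H}$ is a principal torus bundle. Both are injective on $\pi_b$ for $b\ge2$. By naturality, the relative Samelson products of $(\widetilde{G},\widetilde{H})$ and $(\widetilde{G},H')$ vanish as well. So we may assume that $G$ is simply connected and that $H$ is a torus or semisimple.

\subsection{The case of tori}

Take a nonzero $\alpha\in\pi_1(H)$ and extend it to $\beta:(D^2,S^1)\to(G,H)$. The map
$$D^2\times S^2\to G/H,\quad(u,t)\mapsto\beta(u)\bar\beta(t)$$
restricts to $(s,t)\mapsto\alpha(s)\bar\beta(t)$ on $S^1\times S^2$. Attaching the homotopy of Lemma \ref{consequences} (1) along a collar, we obtain a map $\mu:S^2\times S^2\to G/H$ which is homotopic to $\bar\beta$ on each factor.

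Consider the homotopy fibration $G/H\xrightarrow{\kappa}BH\to BG$. The Killing form gives a class in $H^4(BG;\mathbb{R})$. Its restriction $Q\in H^4(BH;\mathbb{R})$ is a definite quadratic form on $\pi_2(BH)\otimes\mathbb{R}=\pi_1(H)\otimes\mathbb{R}$, and $\kappa^*Q=0$. Since $\kappa\circ\bar\beta$ corresponds to $\pm\alpha$, the value of $\mu^*\kappa^*Q$ on the fundamental class is $\pm2Q(\alpha)\ne0$. This is a contradiction.

\subsection{The case of semisimple subgroups}

Let $K$ be a simple factor of the universal cover of $H$, and let $f:K\to G$ be the resulting homomorphism. Since $\pi_*(K)\to\pi_*(H)$ is injective, $\ker f_*$ is central by Lemma \ref{consequences} (2). So $f$ appears in the table of Theorem \ref{kernel}. For each entry the centralizer of $f(K)$ has dimension at most one, whence $H=f(K)$. Several of these embeddings are treated in \cite{Mc,J1,Fu}; we give short arguments for all of them.

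\noindent(A) Here $G/H=S^b$ with $b\ge7$. The group $H$ acts on it as on the one-point compactification of a representation $H\to\SO(b)$ which is an isomorphism on $\pi_3$. Apply Lemma \ref{consequences} (1) with $\bar\beta$ the identity. It shows that $J:\pi_3(\SO(b))\to\pi_{b+3}(S^b)$ is zero. But this homomorphism is a surjection onto $\Z/24$.

\noindent(B) Here $G=\SU(n)$ with $n\ge4$, the representation $f$ is self-conjugate, and its Dynkin index is $1$ or $2$. Let $j\ge3$ be the odd member of $\{n-1,n\}$, and put $w=\langle\epsilon_{2j-1},f_*\epsilon_3\rangle$, where $\epsilon_3$ generates $\pi_3(K)$. By Theorem \ref{Bott} the order of $w$ is divisible by $j$, so $2w\ne0$.

Complex conjugation $\sigma$ acts on $\pi_{2i-1}(\SU(n))$ by $(-1)^i$ for $i\le n$, so $\sigma_*w=-w$. On the other hand, $w$ lies in the image of $f_*$ by Lemma \ref{consequences} (3), and $\sigma\circ f$ is conjugate to $f$, hence homotopic to it. So $\sigma_*w=w$, a contradiction.

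\noindent(C) Let $H=\G_2$ and localize at $7$. As $7$ divides $\frac{9!}{3!\,5!}$, Theorem \ref{Bott} and Lemma \ref{classical} (1) give $y\in\pi_7(\Spin(7))$ and $y'\in\pi_{11}(\Spin(7))$ with $\langle y,y'\rangle\ne0$. This product remains nonzero in $\Spin(8)$ by \cite{Ha}. Since $\Spin(7)/\G_2=S^7$ and $\pi_{11}(S^7)_{(7)}=0$, the class $y'$ comes from $\G_2$. However, $(\G_2)_{(7)}\simeq(S^3\times S^{11})_{(7)}$, so $\pi_{18}(\G_2)_{(7)}=0$ by \eqref{spheres}. This contradicts Lemma \ref{consequences} (3).

Let $(G,H)=(\E_6,\F_4)$ and localize at $13$. The type of $\E_6$ is $2,5,6,8,9,12$, so Theorem \ref{HKO} with $(i,j,k)=(9,8,5)$ gives $\langle\epsilon_{17},\epsilon_{15}\rangle\ne0$. The mod $13$ cohomology of $\E_6/\F_4$ is exterior on generators of degrees $9$ and $17$ (see \cite[\S2.2]{HKO}). Hence $\pi_{15}(\E_6/\F_4)_{(13)}=0$, and $\epsilon_{15}$ comes from $\F_4$. However, $(\F_4)_{(13)}\simeq(S^3\times S^{11}\times S^{15}\times S^{23})_{(13)}$, so $\pi_{32}(\F_4)_{(13)}=0$ by \eqref{spheres}. Again this contradicts Lemma \ref{consequences} (3).

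Theorem \ref{relative} is now proved. Corollary \ref{isotropy} follows, because condition (1) of Lemma \ref{consequences} holds whenever the isotropy action is trivial on homotopy groups.

\subsection{The case of arbitrary closed subgroups}

We now prove Theorem \ref{main}. Let $H$ be homotopy normal, with identity component $H_0$. By connectedness, a deformation as in Lemma \ref{smash} restricts to one for $(G,H_0)$. So $H_0$ is $G$ or trivial by Theorem \ref{relative}. It remains to decide which finite subgroups $H$ are homotopy normal.

For finite $H$, a deformation as in Lemma \ref{smash} is stationary on $H\wedge H$. It ends at the constant map, because $G\wedge H$ is connected. Thus $H$ is homotopy normal if and only if, for each $h\in H$, the map $\gamma(-,h):G\to G$ is homotopic to the constant map $1$ relative to $H$. This map has the based lift
$$\tilde\gamma_h:G\to\widetilde{G},\quad g\mapsto\tilde g\tilde h\tilde g^{-1}\tilde h^{-1},$$
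where $\tilde g,\tilde h$ are arbitrary lifts of $g,h$. If the homotopy exists, lifting it shows that $\tilde\gamma_h(H)=\{1\}$. So the inverse image of $H$ in $\widetilde{G}$ is abelian.

Conversely, suppose that this inverse image is abelian, so that $\tilde\gamma_h(H)=\{1\}$. A path from $\tilde h$ to $1$ gives a null-homotopy of $\tilde\gamma_h$, under which the finitely many points of $H$ trace loops in $\widetilde{G}$. These loops are contractible, so the homotopy extension property lets us make the null-homotopy stationary on $H$. Projecting to $G$ shows that $H$ is homotopy normal, and Theorem \ref{main} follows.

\end{document}
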